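\documentclass[a4paper,10pt,oneside,reqno]{amsart}

\usepackage{amssymb,latexsym,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{fir}{Firmo's Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{ml}{Main Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\Diff}{\mathrm{Diff}^{1}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Group laws and fixed points]{Group laws and common fixed points\\ of diffeomorphisms on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Sigma$ be a closed surface with $\chi(\Sigma)\neq0$. By a theorem of Firmo, there is a $C^1$-neighborhood of the identity in which every commuting family of diffeomorphisms, of any cardinality, has a common fixed point. We find all the group laws that can replace commutativity in this statement: they are the laws which fail in some metabelian group. Moreover, it is enough that each point be fixed by one of finitely many such words. The proof rests on a nilpotency theorem for maps close to the identity, valid in every dimension.
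\end{abstract}

\maketitle

\section{Introduction}

Building on the work of Bonatti \cite{b1,b2}, Firmo established in \cite{fi} the theorem below.

\begin{fir}
On a closed surface $\Sigma$ with $\chi(\Sigma)\neq0$, the identity has a neighborhood $\mathcal V$ in $\Diff(\Sigma)$ such that every family of pairwise commuting elements of $\mathcal V$ has a common fixed point.
\end{fir}

Commutativity can be relaxed to nilpotency. On the sphere this is due to Druck, Fang and Firmo \cite{dff}, whose neighborhood depends on the nilpotency class. In higher genus, Franks, Handel and Parwani \cite{fhp} showed that an abelian group of $C^1$-diffeomorphisms isotopic to the identity has a global fixed point, and Rib\'on \cite{ri} extended this to locally nilpotent groups. As far as we know, this is the weakest algebraic hypothesis under which Firmo's conclusion has been obtained. Solvability is not enough, in view of the examples of Lima \cite{li} and Plante \cite{pl}.

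Commutativity and nilpotency of a given class are both expressed by laws. Here we decide, for every law, whether it can serve in Firmo's Theorem. Let $F_d$ be the free group of rank $d$ and $F_d''$ its second derived subgroup. A group $G$ \emph{satisfies the law} $w\in F_d$ if $w(g_1,\ldots,g_d)=1$ for all $g_1,\ldots,g_d\in G$.

\begin{thm}\label{TL}
Let $\Sigma$ be a closed connected surface with $\chi(\Sigma)\neq0$ and let $w\in F_d$. The following are equivalent:
\begin{itemize}
\item[(a)] $w\notin F_d''$;
\item[(b)] the identity has a neighborhood $\mathcal V$ in $\Diff(\Sigma)$ such that every group which is generated by elements of $\mathcal V$ and satisfies the law $w$ has a global fixed point.
\end{itemize}
\end{thm}

The number of generators is arbitrary, and Firmo's Theorem is the case $w=[x,y]$. Condition (a) also holds for all Engel laws $[y,x,\ldots,x]$, for all laws $u^{-1}v$ where $u$ and $v$ are distinct positive words, for the laws $[x^m,y^n]$ with $mn\neq0$, and for the nonzero powers of all these. Such laws do not force a finitely generated group to be even virtually nilpotent; see \cite{os} for the case of positive words.

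The implication (a)$\Rightarrow$(b) comes from a stronger statement, in which the group need not satisfy any relation at all.

\begin{thm}\label{TA}
Let $\Sigma$ be as above and let $W$ be a finite subset of $F_d-F_d''$. There are an integer $R$ and a neighborhood $\mathcal V$ of the identity in $\Diff(\Sigma)$ such that, for every family $\mathcal F\subset\mathcal V$,
\begin{itemize}
\item either the elements of $\mathcal F$ have a common fixed point,
\item or there are a point $p$ and products $g_1,\ldots,g_d$ of at most $R$ elements of $\mathcal F\cup\mathcal F^{-1}$ such that $w(g_1,\ldots,g_d)(p)\neq p$ for all $w\in W$.
\end{itemize}
\end{thm}

For instance, fix $n$. A family close enough to the identity and without common fixed points yields two words $g_1,g_2$ of bounded length whose $2^n$ positive products of length $n$ send some point to $2^n$ distinct points.

The main work is the next theorem. It is an analogue of the Zassenhaus lemma on discrete subgroups of Lie groups, with relations in the place of discreteness.

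\begin{thm}\label{TN}
Let $W$ be a finite subset of $F_d-F_d''$. There are integers $e,c\geq1$ with the following property. For every closed connected manifold $M$ there are an integer $R$ and a neighborhood $\mathcal U$ of the identity in $\Diff(M)$ such that, if the second alternative of Theorem \ref{TA} fails for a family $\mathcal F\subset\mathcal U$, then the maps $f^e$, $f\in\mathcal F$, generate a nilpotent group of class at most $c$.
\end{thm}

Once this is known, the fixed point is supplied by \cite{dff} and \cite{ri}.

The proof of Theorem \ref{TN} starts from the near additivity of small displacements. This idea is due to Thurston \cite{th} and, for maps close to the identity, to Bonatti \cite{b1}. It was applied at points of maximal displacement by McCarthy \cite{mc} and by Bonatti, Kim, Koberda and Triestino \cite{bkkt}, for certain semidirect products. The obstacle here is that conjugation by a map close to the identity is not close to the identity on displacements. Hence a commutator $[u,f]$ may move points as much as $u$ does. We show that the relations force $[u,f^e]$ to move points much less than $u$. We then combine this with Zelmanov's theorem on Engel Lie algebras \cite{ze}. The use of wreath products to test laws is classical in group theory; see Burns and Medvedev \cite{bm}, who treat locally graded groups.

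Our neighborhood depends on $w$. On the sphere it must, as we show in section \ref{sec:ex}. For $\chi(\Sigma)<0$ we have not been able to remove this dependence, and we leave the following question open. Is there a single neighborhood of the identity such that every family in it without common fixed points generates a group containing a free semigroup of rank two?

\section{Notations and definitions}

Throughout, $M$ is a closed connected manifold smoothly embedded in some $\R^D$, and $\|\cdot\|$ is the Euclidean norm. For $f\in\Diff(M)$ we put
$$\Delta_f(p)=f(p)-p,\qquad |f|=\max_{p\in M}\|\Delta_f(p)\|,\qquad
\lambda(f)=\sup_{p\neq q}\frac{\|\Delta_f(p)-\Delta_f(q)\|}{\|p-q\|}.$$
The intrinsic and Euclidean distances on $M$ are comparable, so $\lambda(f)\to0$ when $f\to\Id$ in the $C^1$-topology. We write $fg$ for $f\circ g$. From $\Delta_{fg}=\Delta_f\circ g+\Delta_g$ and $\Delta_{f^{-1}}=-\Delta_f\circ f^{-1}$ we get $|fg|\leq|f|+|g|$, $|f^{-1}|=|f|$ and
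\begin{equation}\label{lip}
1+\lambda(fg)\leq(1+\lambda(f))(1+\lambda(g)),\qquad
\lambda(f^{-1})\leq2\lambda(f)\ \text{ if }\lambda(f)\leq\tfrac12 .
\end{equation}

Commutators are $[a,b]=a^{-1}b^{-1}ab$ and $[a_1,\ldots,a_n]=[[a_1,\ldots,a_{n-1}],a_n]$. The lower central series of $H$ is $\gamma_1H=H$, $\gamma_{n+1}H=[\gamma_nH,H]$. Recall that $\gamma_nH$ is the normal closure of the elements $[a_1,\ldots,a_n]$, where the $a_j$ range over a generating set.

Let $x,y$ be the generators of $F_2$. Every $w\in F_2$ can be written as
$$w=x^{s}\prod_{j=1}^m x^{-k_j}y^{\sigma_j}x^{k_j},\qquad \sigma_j=\pm1 .$$
We set $s(w)=s$ and $P_w(T)=\sum_j\sigma_jT^{k_j}\in\Z[T^{\pm1}]$. If $x$ acts on $\Z[T^{\pm1}]$ by $z\mapsto T^{-1}z$ and $y$ by $z\mapsto z+1$, then $w$ acts by $z\mapsto T^{-s(w)}(z+P_w)$. So $s(w)$ and $P_w$ depend only on $w$. They describe its image in the wreath product $\Z\wr\Z$.

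\begin{defn}
A word $w\in F_2$ is \emph{visible} if $s(w)\neq0$ or $P_w\neq0$.
\end{defn}

\section{Some known results}

We collect here the results that are used without proof. The first one is the only input from the topology of surfaces in the proof of Theorem \ref{TA}.

\begin{lemma}[Druck--Fang--Firmo, Rib\'on]\label{nilfix}
Let $\Sigma$ be a closed connected surface with $\chi(\Sigma)\neq0$. For each $c$ the identity has a neighborhood $\mathcal N_c$ in $\Diff(\Sigma)$ such that every nilpotent group of class at most $c$ generated by elements of $\mathcal N_c$ has a global fixed point.
\end{lemma}

By compactness it is enough to consider finitely many generators. For the sphere the statement is then \cite[Theorem 1.1]{dff}. For orientable surfaces of higher genus, \cite{ri} gives a global fixed point for every nilpotent group of $C^1$-diffeomorphisms isotopic to the identity. For nonorientable surfaces one takes the orientation preserving lifts to the orientation cover.

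\begin{lemma}[Zelmanov \cite{ze}]\label{zel}
For each $m\geq1$ there is $c(m)\geq1$ such that every Lie algebra over $\Q$ in which $(\ad X)^m=0$ for all $X$ is nilpotent of class at most $c(m)$.
\end{lemma}

\begin{lemma}[Magnus \cite{ma}]\label{mag}
Let $t_1,\ldots,t_d,a_1,\ldots,a_d$ be indeterminates. The homomorphism sending the $j$-th generator of $F_d$ to the affine map $z\mapsto t_jz+a_j$ has kernel $F_d''$.
\end{lemma}

\begin{lemma}[Malcev, see {\cite[Chapter 6]{se}}]\label{mal}
Let $N$ be a finitely generated torsion free nilpotent group. There is a finite dimensional nilpotent Lie algebra $\mathfrak n$ over $\Q$ such that $N$ is a subgroup of $\exp\mathfrak n$ and $\log N$ contains a lattice of full rank. For every subgroup $S\subset N$, the elements of $\exp\mathfrak n$ having a positive power in $S$ form a group $\exp\mathfrak s$, where $\mathfrak s$ is a subalgebra.
\end{lemma}

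\section{Preparing the proof of Theorem \ref{TL}}

The first lemma below is the near additivity mentioned in the introduction. The second reduces our problem to visible words. The third provides the examples needed for (b)$\Rightarrow$(a).

\begin{lemma}\label{add}
The following estimates hold at every $p\in M$.
\begin{enumerate}
\item For each $m$ there is a constant $C_m$ with this property. If $g=g_1^{\sigma_1}\cdots g_m^{\sigma_m}$, where $\sigma_j=\pm1$ and $\lambda(g_j)\leq\epsilon\leq\frac12$, then
$$\Big\|\Delta_g(p)-\sum_j\sigma_j\Delta_{g_j}(p)\Big\|\leq C_m\,\epsilon\,\max_j\|\Delta_{g_j}(p)\| .$$
\item For all $f,g$ we have $\|\Delta_{g^{-1}fg}(p)-\Delta_f(g(p))\|\leq\lambda(g^{-1})\,|f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $f$ and $h$,
$$\|\Delta_{hf}(p)-\Delta_h(p)-\Delta_f(p)\|=\|\Delta_h(f(p))-\Delta_h(p)\|\leq\lambda(h)\|\Delta_f(p)\| .$$
Taking $h=f^{-1}$ gives the case $m=1$ of (1). The general case follows by induction, removing the last factor and using (\ref{lip}). For (2), put $q=g(p)$ and observe that
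$$\Delta_{g^{-1}fg}(p)=g^{-1}(f(q))-g^{-1}(q)=\Delta_f(q)+\Delta_{g^{-1}}(f(q))-\Delta_{g^{-1}}(q).\qedhere$$
\end{proof}

\begin{lemma}\label{vis}
For every finite set $W\subset F_d-F_d''$ there is a homomorphism $\pi:F_d\to F_2$ such that all the words in $\pi(W)$ are visible.
\end{lemma}

\begin{proof}
In the representation of Lemma \ref{mag}, each $w\in W$ acts by a map
$$z\mapsto t^{\alpha}z+\sum_ja_jQ_j(t),$$
where $\alpha\in\Z^d$ and the $Q_j$ are Laurent polynomials. Either $\alpha\neq0$ or some $Q_j\neq0$. Consider the finite subset of $\Z^d$ formed by $0$ and all the exponents occurring in these maps. Choose $n\in\Z^d$ so that the scalar product with $n$ is injective on it. The substitution $t_j=T^{n_j}$ then turns none of our maps into the identity. This remains true when $(a_1,\ldots,a_d)$ is specialized to an integer vector outside finitely many proper subspaces of $\Q^d$. Since $y^{a_j}x^{-n_j}$ acts by $z\mapsto T^{n_j}z+a_j$, we may take it as the image under $\pi$ of the $j$-th generator.
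\end{proof}

\begin{lemma}\label{meta}
On every closed connected surface with nonzero Euler characteristic there are pairs of smooth diffeomorphisms, arbitrarily $C^\infty$-close to the identity, which generate a metabelian group and have no common fixed point.
\end{lemma}

This is a variant of the examples of Lima and Plante. Since we need smoothness, a proof is included in section \ref{sec:ex}.

\section{Proof of Theorems \ref{TL} and \ref{TA}}

In this section we take Theorem \ref{TN} for granted.

\begin{proof}[Proof of Theorem \ref{TA}]
Let $e,c,R,\mathcal U$ be given by Theorem \ref{TN} for $M=\Sigma$. By Lemma \ref{add}(1), every $f$ close enough to the identity satisfies
$$\|\Delta_{f^e}(p)-e\Delta_f(p)\|\leq\tfrac12\|\Delta_f(p)\|\quad\text{for all }p,$$
and hence $\Fix(f^e)=\Fix(f)$. Choose $\mathcal V\subset\mathcal U$ so that each $f\in\mathcal V$ has this property and satisfies $f^e\in\mathcal N_c$.

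Suppose that the second alternative fails for $\mathcal F\subset\mathcal V$. Then the maps $f^e$, $f\in\mathcal F$, generate a nilpotent group of class at most $c$. By Lemma \ref{nilfix} they have a common fixed point, and this point is fixed by every $f\in\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TL}]
If $w\notin F_d''$, apply Theorem \ref{TA} with $W=\{w\}$. The law excludes the second alternative. If $w\in F_d''$, every metabelian group satisfies the law $w$, so (b) fails by Lemma \ref{meta}.
\end{proof}

When the acting group is fixed in advance, as in Bonatti's original theorem, the law is needed only on a subgroup.

\begin{thm}\label{TP}
Let $\Sigma$ be as in Theorem \ref{TL} and let $\Gamma$ be a group with a finite generating set $E$. Suppose that some subgroup $H\subset\Gamma$ satisfies a law $w\notin F_d''$ and has finite index image in $\Gamma/[\Gamma,\Gamma]$. Then every $C^1$-action of $\Gamma$ on $\Sigma$ in which the elements of $E$ are close enough to the identity has a global fixed point. This applies to every virtually polycyclic group.
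\end{thm}

\begin{proof}
We may assume that $H$ is finitely generated. Let $k$ be the index of its image. For each $g\in E$ fix an expression $g^k=z_gh_g$, where $h_g\in H$ and $z_g$ is a word in $E$ whose exponent sums all vanish.

If the action is close enough to the trivial one, Theorem \ref{TL} gives a point $p$ fixed by $H$. Let $\epsilon=\max_{g\in E}\lambda(g)$, and let $g\in E$ maximize $\ell=\|\Delta_g(p)\|$. We have $\Delta_{g^k}(p)=\Delta_{z_g}(p)$. Applying Lemma \ref{add}(1) to both sides gives $k\ell\leq C\epsilon\ell$, with $C$ independent of the action. For small $\epsilon$ this forces $\ell=0$.

A virtually polycyclic group has a polycyclic subgroup $\Gamma_0$ of finite index with $[\Gamma_0,\Gamma_0]$ nilpotent. In turn, $\Gamma_0$ has a nilpotent subgroup $H$ such that $H[\Gamma_0,\Gamma_0]$ has finite index \cite[Chapters 2 and 3]{se}. This $H$ satisfies the hypothesis.
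\end{proof}

The cases where $H$ is trivial or cyclic go back to the stability theorems for compact leaves in \cite{lr} and \cite{bh}.

\section{The main lemma}

Theorem \ref{TN} will be proved by contradiction, so we study sequences of actions tending to the trivial one.

Let $W\subset F_2$ be a finite set of visible words. Let $P$ be the product of the polynomials $P_w$ over those $w\in W$ with $s(w)=0$. Then $P\neq0$. We attach two integers to $W$:
\begin{itemize}
\item $e$ is the least positive integer such that $\zeta^e=1$ for every root of unity $\zeta$ with $P(\zeta)=0$;
\item $c=c(m)$ is given by Lemma \ref{zel}, where $m\geq1$ is at least the multiplicity of $1$ as a root of $P$.
\end{itemize}

Fix a nonprincipal ultrafilter on the positive integers. Limits and the words \emph{almost all} refer to it. We write $a=o(b)$ if, for every $\eta>0$, we have $\|a_i\|\leq\eta b_i$ for almost all $i$. We write $a=O(b)$ if this holds for some $\eta$.

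Let $\Gamma$ be a group and let $\rho_i:\Gamma\to\Diff(M)$ be homomorphisms. To a sequence $p=(p_i)$ of points of $M$ we associate the subgroup
$$S_p=\{g\in\Gamma\ ;\ \rho_i(g)(p_i)=p_i\text{ for almost all }i\}.$$

\begin{defn}
The sequence $(\rho_i)$ is \emph{$W$-admissible} if:
\begin{itemize}
\item[(1)] $\lim\lambda(\rho_i(g))=0$ for each $g\in\Gamma$;
\item[(2)] for all $a,b\in\Gamma$ and every sequence of points $p$, there is $w\in W$ with $w(a,b)\in S_p$.
\end{itemize}
\end{defn}

We shall omit $\rho_i$ and the index $i$ from most formulas. Thus $|g|$ stands for the sequence $|\rho_i(g)|$, and $\Delta_g(p)$ for the sequence $\Delta_{\rho_i(g)}(p_i)$.

\begin{ml}
If $(\rho_i)$ is $W$-admissible and $x_0,\ldots,x_c\in\Gamma$, then
$$\rho_i\big([x_0^e,\ldots,x_c^e]\big)=\Id\quad\text{for almost all }i.$$
\end{ml}

The proof uses two lemmas, one analytic and one algebraic. Both are proved in the last section.

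\begin{lemma}\label{comm}
If $(\rho_i)$ is $W$-admissible, then $\big|[u,g^e]\big|=o(|u|)$ for all $u,g\in\Gamma$.
\end{lemma}

\begin{lemma}\label{alg}
Let $S$ be a subgroup of a finitely generated nilpotent group $N$. Suppose that for all $a,b\in N$ there is $w\in W$ with $w(a,b)\in S$. Then every element of $\gamma_{c+1}N$ has a positive power in $S$.
\end{lemma}

\subsection{Proof of the Main Lemma}

Put $h_j=x_j^e$ and $H=\langle h_0,\ldots,h_c\rangle$. Let $\mathcal C$ be the finite set of all commutators $[h_{j_0},\ldots,h_{j_c}]$. Some $u\in\mathcal C$ satisfies $|u|=\max_{v\in\mathcal C}|v|$ for almost all $i$. If the lemma fails, then $|u|>0$ for almost all $i$.

By Lemma \ref{comm}, $\big|[v,h_j]\big|=o(|u|)$ for all $v\in\mathcal C$ and all $j$. By Lemma \ref{add}(2), the same holds for any fixed conjugate of these commutators. Such conjugates generate $\gamma_{c+2}H$. Therefore
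\begin{equation}\label{small}
|z|=o(|u|)\quad\text{for each }z\in\gamma_{c+2}H .
\end{equation}

Choose a sequence $p$ with $\|\Delta_u(p)\|=|u|$. Apply Lemma \ref{alg} to $N=H/\gamma_{c+2}H$ and to the image $S$ of $S_p\cap H$. Its hypothesis holds by admissibility. We obtain $k\geq1$, $z\in\gamma_{c+2}H$ and $h\in S_p$ such that $u^k=zh$. None of these depends on $i$. So, for almost all $i$,
$$\Delta_{u^k}(p)=\Delta_z(p).$$
The right side is $o(|u|)$ by (\ref{small}). The left side has norm $k|u|+o(|u|)$ by Lemma \ref{add}(1). This is a contradiction. \qed

\subsection{Proof of Theorem \ref{TN}}

Take $\pi$ as in Lemma \ref{vis}, and let $e,c$ be the integers attached to $\pi(W)$. Suppose that no $R$ and $\mathcal U$ work for $M$. Then for each $i$ there is a family $\mathcal F_i$ such that:
\begin{itemize}
\item $\lambda(f)<1/i$ for all $f\in\mathcal F_i$;
\item for every point $p$ and all words $g_1,\ldots,g_d$ of length at most $i$ in $\mathcal F_i$, some $w(g_1,\ldots,g_d)$ with $w\in W$ fixes $p$;
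\item $[f_{0,i}^e,\ldots,f_{c,i}^e]\neq\Id$ for some $f_{0,i},\ldots,f_{c,i}\in\mathcal F_i$.
\end{itemize}
Let $\Gamma$ be free on $x_0,\ldots,x_c$ and put $\rho_i(x_j)=f_{j,i}$. The first property and (\ref{lip}) give condition (1) of admissibility.

To check condition (2), fix $a,b\in\Gamma$ and a sequence $p$. Let $g_j\in\Gamma$ be obtained by substituting $(a,b)$ in the image under $\pi$ of the $j$-th generator of $F_d$. Then $w(g_1,\ldots,g_d)=\pi(w)(a,b)$. By the second property, for every large $i$ some $\rho_i(\pi(w)(a,b))$ fixes $p_i$. Since $W$ is finite, the same $w$ serves for almost all $i$.

Thus $(\rho_i)$ is $\pi(W)$-admissible, and the Main Lemma contradicts the third property. \qed

\medskip

Only $c+1$ generators entered this argument. This is why the neighborhood does not depend on the size of the family. Note also that an Engel word $w=[y,x,\ldots,x]$ is already visible, with $s(w)=0$ and $P_w$ a power of $T-1$. In that case $e=1$, and the group generated by $\mathcal F$ is itself nilpotent.

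\section{Proof of Lemma \ref{meta}}\label{sec:ex}

We construct smooth vector fields $X,Y$ on $\Sigma$, with flows $X^t,Y^t$, such that:
\begin{itemize}
\item[(i)] the fields $Y^t_*X$, $t\in\R$, commute with each other;
\item[(ii)] for $t\neq0$, the map $X^t$ moves every zero of $Y$.
\end{itemize}
This suffices. By (i), the normal closure of $X^\epsilon$ in $\langle X^\epsilon,Y^\epsilon\rangle$ is abelian, and the quotient is cyclic. Also $\|Y^\epsilon(p)-p-\epsilon Y(p)\|\leq C\epsilon^2\|Y(p)\|$. So for small $\epsilon>0$ the map $Y^\epsilon$ fixes only the zeros of $Y$, and (ii) shows that there is no common fixed point.

We first work on a disc and on a pair of pants. In both cases $Y$ will be nonzero and tangent along the boundary, where $X$ will vanish to infinite order.

\smallskip
\emph{The disc.} On $\R^2$ take $Y=x\partial_x+y\partial_y$ and $X=\partial_x$. They satisfy (i) and (ii). With polar coordinates $(r,\phi)$, put $s=1/\log r$ and $\theta=\phi+\log r$ for large $r$, and add the circle $s=0$. Near this circle
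\begin{equation}\label{collar}
Y=\partial_\theta-s^2\partial_s .
\end{equation}
Every derivative of the components of $X$ is bounded by $e^{-1/s}$ times a polynomial in $1/s$. Hence $X$ extends as required.

\smallskip
\emph{The pair of pants.} Start with a gradient field which enters through one boundary circle, leaves through the other two, and has a single zero, near which $Y=x\partial_x-y\partial_y$. Attach collars, and extend $Y$ transversely to their interior circles. We do this so that $Y$ has the form (\ref{collar}) near two of the new boundary circles, and the form $\partial_\theta+s^2\partial_s$ near the third. The unstable separatrices spiral to the first two circles. Nearby orbits follow them and do not return. So for small $\delta$ the flow extends the chart at the saddle to an embedding of $\{|xy|<2\delta\}$ in which $Y$ is linear.

On $\Omega=\{|xy|<\delta\}$ put
$$q=xy,\qquad \psi(q)=q\,e^{1/(\delta^2-q^2)},\qquad \eta=y\,e^{1/(\delta^2-q^2)} .$$
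The function $\psi$ is a diffeomorphism of $(-\delta,\delta)$ onto $\R$, and $x\eta=\psi(q)$. Thus $(x,\eta)$ is a diffeomorphism of $\Omega$ onto $\R^2$, and in these coordinates $Y=x\partial_x-\eta\partial_\eta$. In the same coordinates let $X=\beta(\eta)\partial_x$, where $\beta$ is smooth, supported in $[-1,1]$, and $\beta(0)=1$. Put $X=0$ outside $\Omega$. All the fields $Y^t_*X$ have the form $\varphi(\eta)\partial_x$, which gives (i), and (ii) is clear.

It remains to check smoothness. The part of the strip $|\eta|\leq1$ where $|x|$ is at most a given constant is compact in $\Omega$. So we need only consider $t=\log|x|\to+\infty$. In the coordinates $(t,q)$,
$$X=\pm e^{-t}\,\beta\big(\pm e^{-t}\psi(q)\big)\Big(\partial_t+\frac{\psi(q)}{\psi'(q)}\,\partial_q\Big),$$
and $\psi/\psi'$ is smooth on $[-\delta,\delta]$. On the support of $X$ we have $|\psi(q)|\leq e^t$, hence $1/(\delta^2-q^2)\leq t+C$, hence $|\psi^{(j)}(q)|\leq C_jt^{2j}e^t$. So every derivative of the components of $X$ is bounded by $e^{-t}$ times a polynomial in $t$.

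By (\ref{collar}), $Y(1/s)=1$ and $Y(\theta-1/s)=0$. Therefore, for large $t$,
$$1/s=t+\tau(q),\qquad \theta-1/s=\sigma(q),$$
where $\tau,\sigma$ are smooth on $[-\delta,\delta]$ and $\sigma'$ does not vanish. Passing to the coordinates $(\theta,s)$ thus costs only powers of $1/s$. Consequently $X$ is smooth and vanishes to infinite order on the boundary.

\smallskip
\emph{The surface.} If $\chi(\Sigma)>0$, embed $\chi(\Sigma)$ disjoint discs in $\Sigma$. If $\chi(\Sigma)<0$, embed $|\chi(\Sigma)|$ disjoint pairs of pants. This can be done so that the complement consists of annuli and M\"obius bands. These have Euler characteristic zero and $Y$ is tangent to their boundaries, so $Y$ extends over them without zeros. Extending $X$ by zero completes the proof. \qed

\medskip

A similar example shows that on $S^2$ no neighborhood works for all laws outside $F_2''$. Compactify $\R^2$ using the coordinates $(s,\phi)$. Rotations extend smoothly, and translations extend with infinite tangency to the identity along the boundary. Doubling the disc gives a smooth action of the orientation preserving Euclidean motions on $S^2$. The rotation of angle $2\pi/n$ and a translation of length $1/n$ tend to the identity as $n\to\infty$, and have no common fixed point for $n\geq2$. Yet they generate a group satisfying the law $[x^n,y^n]$, because all its $n$-th powers are translations.

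\section{Proofs of technical lemmas}

\subsection{Proof of Lemma \ref{comm}}

We may assume that $|u|>0$ for almost all $i$. Choose a sequence $p$ of points at which the displacement of $[u,g^e]$ is maximal, and set
$$U_k=\lim\frac{\Delta_u(g^kp)}{|u|}\in\R^D,\qquad k\in\Z .$$
Then $\|U_k\|\leq1$. For a Laurent polynomial $Q=\sum q_kT^k$ write $U(Q)=\sum q_kU_k$.

Consider a product $v=\prod_jg^{-k_j}u^{\sigma_j}g^{k_j}$ with $\sigma_j=\pm1$, and call $Q=\sum_j\sigma_jT^{k_j}$ its polynomial. The two parts of Lemma \ref{add} give
\begin{equation}\label{UQ}
\lim\frac{\Delta_v(p)}{|u|}=U(Q).
\end{equation}
The polynomial of $[u,g^e]$ is $T^e-1$. So we have to prove that $U_e=U_0$.

For each $Q\in\Z[T^{\pm1}]$ choose a product $v_Q$ with polynomial $Q$. For each $n\geq1$, admissibility provides a word $w\in W$, depending on $n$ and $Q$, with $w(g^n,v_Q)\in S_p$. We can write
$$w(g^n,v_Q)=g^{n\,s(w)}\,v',$$
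where $v'$ is a product with polynomial $P_w(T^n)Q(T)$. There are two cases.

\smallskip
\emph{First case: $s(w)\neq0$ for some $n$ and $Q$.} Then $g^{-n\,s(w)}p=v'p$ for almost all $i$, so $g^{-n\,s(w)}$ moves $p$ by $O(|u|)$. By Lemma \ref{add}(1) the same is true of $g$, and then of $g^e$. Hence
$$\|\Delta_u(g^ep)-\Delta_u(p)\|\leq\lambda(u)\,\|g^ep-p\|=o(|u|),$$
which gives $U_e=U_0$.

\smallskip
\emph{Second case: $s(w)=0$ for all $n$ and $Q$.} Then $v'\in S_p$, and (\ref{UQ}) gives $U(P_w(T^n)Q)=0$. Fix $n$. After clearing denominators, we see that $\Q[T^{\pm1}]$ is the union of the finitely many subspaces
$$\{Q\ ;\ U(P_w(T^n)Q)=0\},\qquad w\in W,\ s(w)=0 .$$
A vector space over $\Q$ is not a finite union of proper subspaces, so one of them is the whole space. It follows that $P(T^n)$ belongs to the ideal
$$I=\{A\in\mathbb C[T^{\pm1}]\ ;\ U(AQ)=0\text{ for all }Q\}.$$
This holds for every $n\geq1$.

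Let $A$ generate $I$, and let $\zeta\neq0$ be a root of $A$. All the powers $\zeta^n$, $n\geq1$, are roots of $P$. Hence $\zeta$ is a root of unity, and $\zeta^e=1$ by the definition of $e$. So $(T^e-1)^l\in I$ for some $l$, which implies that $k\mapsto U_{ek}$ is a polynomial function. Being bounded, it is constant. Again $U_e=U_0$. \qed

\subsection{Proof of Lemma \ref{alg}}

The torsion subgroup $K$ of $N$ is finite, so $S$ has finite index in $SK$. We may therefore pass to $N/K$ and assume that $N$ is torsion free. Let $\mathfrak s\subset\mathfrak n$ be as in Lemma \ref{mal}.

The group law of $\exp\mathfrak n$ is polynomial, so each of the sets
$$\{(X,Y)\in\mathfrak n\times\mathfrak n\ ;\ \log w(\exp X,\exp Y)\in\mathfrak s\},\qquad w\in W,$$
is algebraic. Their union contains $\log N\times\log N$, which is Zariski dense. By irreducibility, one of them is all of $\mathfrak n\times\mathfrak n$. Fix the corresponding $w$, and let $\mathfrak a\subset\mathfrak s$ be the span of all the elements $\log w(\exp X,\exp Y)$. This subspace is invariant under the adjoint action of $\exp\mathfrak n$, so it is an ideal. The group $\exp(\mathfrak n/\mathfrak a)$ satisfies the law $w$.

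If $s(w)\neq0$, putting $Y=0$ shows that $\mathfrak n/\mathfrak a=0$. Suppose that $s(w)=0$. For $X,Y\in\mathfrak n/\mathfrak a$, the coefficient of $t$ in the identity $\log w(\exp X,\exp tY)=0$ is
$$P_w\big(\exp(-\ad X)\big)\,Y=0 .$$
Write $P_w=(T-1)^lB$ with $B(1)\neq0$, so that $l\leq m$. Since $\ad X$ is nilpotent, $B(\exp(-\ad X))$ is invertible. For the same reason, $\exp(-\ad X)-1$ is the product of $\ad X$ and an invertible operator commuting with it. Therefore $(\ad X)^m=0$ for all $X\in\mathfrak n/\mathfrak a$.

By Lemma \ref{zel}, in both cases $\mathfrak n/\mathfrak a$ is nilpotent of class at most $c$. Thus $\gamma_{c+1}N\subset\exp\mathfrak a\subset\exp\mathfrak s$, and every element of $\exp\mathfrak s$ has a positive power in $S$. \qed

\end{document}
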